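\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A sharp lower bound for complements of non-central integral
arrangements modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
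\maketitle

\begin{abstract}
Consider $N\le mq$ ``hyperplanes'' in $\bbZ_q^m$ whose coefficient
vectors come from a fixed finite subset of $\bbZ^m$ and whose constant
terms are arbitrary. Suppose that every $r$-dimensional subspace of
$\bbR^m$ contains at most $rN/m$ of the $N$ coefficient vectors. We prove
that the complement has at least $(q-N/m)^m-o(q^m)$ points as the least
prime factor of $q$ tends to infinity, uniformly in $N$ and in the
constant terms. Without the hypothesis on subspaces, the bound becomes a
product of $m$ linear factors determined by the matroid. The main term is
attained by the extended Shi arrangement of every irreducible root system.
The result extends the asymptotic form of Pollard's theorem to all systems
of linear forms. On the real torus the inequality holds with no error
term. From its equality case we deduce that, under the same hypothesis,
Shi's formula for the characteristic polynomial characterizes root
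systems.
\end{abstract}

\section{Introduction}

Let $C=(c_1,\ldots,c_n)\in{\rm Mat}_{m\times n}(\bbZ)$ be a matrix of rank
$m$ whose columns are nonzero and pairwise non-proportional. Given a
positive integer $q$ and subsets $B_1,\ldots,B_n$ of
$\bbZ_q:=\bbZ/q\bbZ$, let $\calA_q$ be the arrangement of the
``hyperplanes'' $zc_j=b$ $(b\in B_j,\ 1\le j\le n)$, where $z$ is a row
vector. Its complement is
\[
M(\calA_q)=\{z\in\bbZ_q^m: zc_j\notin B_j \text{ for all } j\}.
\]
Put $k_j:=|B_j|$, $k:=(k_1,\ldots,k_n)$ and $N:=k_1+\cdots+k_n$.

When the $B_j$ are the reductions of fixed finite sets of integers,
Kamiya, Takemura and Terao \cite{ktt08,ktt11} proved that $|M(\calA_q)|$
agrees with a quasi-polynomial for all $q$ beyond an explicit bound. Its
periods were studied further in \cite{hty}. Closed formulas are known
mainly for root systems. The simplest one concerns the extended Shi
arrangement, where the $c_j$ are the positive roots of an irreducible root
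system with Coxeter number $h$ and $B_j=\{1-\ell,\ldots,\ell\}$. Its
quasi-polynomial is $(q-\ell h)^m$ (\cite{yos04,yos18}). Since $n=mh/2$,
this can be written as $(q-N/m)^m$, an expression which makes sense for
any arrangement.

We show that this expression is, up to an error term, a universal lower
bound. Call $k$ {\em semistable} if every subspace $W\subseteq\bbR^m$
satisfies $\sum_{c_j\in W}k_j\le (N/m)\dim W$. For semistable $k$ with
$N\le mq$ we prove
\begin{equation}
\label{eq:intro}
|M(\calA_q)|\ \ge\ \Bigl(q-\frac Nm\Bigr)^m-o(q^m)
\end{equation}
as the least prime factor of $q$ tends to infinity. The error term depends
only on $C$ and $q$. In particular the $B_j$ may be arbitrary sets of
positive density, far outside the range where the quasi-polynomial is
valid. Note that the trivial bound $q^m-Nq^{m-1}$ says nothing once
$N\ge q$, whereas the main term of \eqref{eq:intro} stays positive for all
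$N<mq$. For general $k$ the main term is $\prod_i(q-\mu_i)$, where the
$\mu_i$ are the {\em slopes} of $k$ (Theorem \ref{th:modq}). If the $B_j$
are intervals, there is an explicit bound for every $q$ (Corollary
\ref{co:intervals}). On the real torus there is no error term at all
(Theorem \ref{th:torus}).

We also show that root systems are singled out by this inequality. Suppose
$(1,\ldots,1)$ is semistable for $C$. If the deformations with constant
terms $1-\ell,\ldots,\ell$ have characteristic polynomial $(t-N/m)^m$ for
infinitely many $\ell$, then the vectors $\pm c_j$ form a crystallographic
root system (Theorem \ref{th:equality}).

Some special cases of the lower bound are known. For the three forms
$z_1,z_2,z_1+z_2$ and prime $q$, it is the asymptotic form of Pollard's
refinement \cite{pol} of the Cauchy--Davenport theorem. Forms with a
single linear relation were treated by Lev \cite{lev}; see \cite{hkk} for
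a Cauchy--Davenport theorem for linear maps. For $m=2$, results of
Yoshinaga \cite{yos05} and Abe \cite{abe} bound the characteristic
polynomial from below by $(t-N/2)^2-(n-2)^2/4$ in the semistable case. We
know of no earlier sharp bound for general $C$.

The proof on the torus combines two existing ideas. One is the extremal
principle in Bang's solution of the plank problem \cite{bang}, which
K.~Bezdek \cite{bez} used to estimate uncovered volume. We use it in the
form of the Alexandrov--Bakelman--Pucci argument (see \cite{cab}). The
other is the isotropic position of Barthe \cite{bar} and Forster
\cite{for}. The passage to arbitrary subsets of $\bbZ_q$ relies on the
structure theorem of Host and Kra \cite{hk,cfh} and on Leibman's
equidistribution theorems \cite{lei1,lei2}. Nilsequences were applied to
extremal densities in cyclic groups by Candela and Sisask \cite{cs}.
Standard facts on arrangements and on root systems can be found in
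\cite{ot} and \cite{hum}.

\

Section \ref{sec:slopes} defines the slopes and realizes them
approximately as eigenvalues. Section \ref{sec:torus} proves the
inequality on the torus, and Section \ref{sec:modq} proves it modulo $q$.
Section \ref{sec:equality} treats the equality case, and Section
\ref{sec:examples} gives examples.

\section{Slopes of a weighted matrix}
\label{sec:slopes}

This section contains the linear algebra used in the rest of the paper.
Here the $c_j$ may be any nonzero real vectors spanning $\bbR^m$. For
$J\subseteq[n]:=\{1,\ldots,n\}$, let $C_J$ be the submatrix with columns
$c_j$, $j\in J$. For a weight $w\in\bbR_{\ge0}^n$, put
$w(J):=\sum_{j\in J}w_j$. A {\em flat} is a set $J$ containing every $j$
for which $c_j$ lies in the column span of $C_J$.

\begin{definition}
Let $\gamma$ be the least concave function on $[0,m]$ such that
$\gamma(\rank C_J)\ge w(J)$ for all $J\subseteq[n]$. The slopes of $w$ are
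$\mu_i(w):=\gamma(i)-\gamma(i-1)$, $1\le i\le m$. We call $w$ semistable if
\[
w(J)\le\frac{w([n])}{m}\rank C_J\qquad\text{for all }J\subseteq[n],
\]
and stable if this inequality is strict whenever $\emptyset\ne J\ne[n]$.
\end{definition}

The slopes form a non-increasing sequence with sum $w([n])$, and
$\mu_1(w)=\max_{J\ne\emptyset}w(J)/\rank C_J$. They are all equal if and
only if $w$ is semistable. They are homogeneous of degree one in $w$. They
are also continuous in $w$, because replacing $w$ by $w'$ changes $\gamma$
by at most $\sum_j|w_j-w_j'|$. In matroid theory they are the densities of
the principal partition (see \cite{fuj}).

Given an inner product on $\bbR^m$, let $P_j$ be the orthogonal projection
onto $\bbR c_j$, and put $P(w):=\sum_jw_jP_j$. The next lemma is
essentially due to Barthe \cite{bar} and Forster \cite{for}.

\begin{lm}
\label{lm:isotropic}
Let $w$ be semistable and $\mu:=w([n])/m$. Then the operator norm of
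$P(w)-\mu I$ can be made arbitrarily small by a choice of the inner
product. If $w$ is stable, it can be made zero.
\end{lm}

\begin{proof}
The case $\mu=0$ is trivial, so assume $\mu=1$. For $t\in\bbR^n$ put
\[
Q(t):=\sum_je^{t_j}c_jc_j^T,\qquad g(t):=\log\det Q(t)-\sum_jw_jt_j .
\]
Let $J(s):=\{j:t_j>s\}$. Choosing columns greedily in decreasing order of
$t_j$, we find a basis $K\subseteq[n]$ with $|K\cap J(s)|=\rank C_{J(s)}$
for all $s$. The Cauchy--Binet formula gives
\[
g(t)-\log(\det C_K)^2\ \ge\ \sum_{j\in K}t_j-\sum_jw_jt_j
=\int_{\bbR}\bigl(\rank C_{J(s)}-w(J(s))\bigr)\,ds\ \ge\ 0 .
\]
Thus $g$ is bounded below, so its gradient takes arbitrarily small values.
If $w$ is stable, the integral is at least a fixed positive multiple of
$\max_jt_j-\min_jt_j$. Since $g$ is unchanged when a constant is added to
all the $t_j$, it then attains its minimum.

Take the inner product $\langle a,b\rangle:=a^TQ(t)^{-1}b$. Then
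$\sum_je^{t_j}|c_j|^2P_j=I$ and
$\partial g/\partial t_j=e^{t_j}|c_j|^2-w_j$. Hence
$I-P(w)=\sum_j(\partial g/\partial t_j)P_j$, and both claims follow.
\end{proof}

\begin{prop}
\label{prop:eigen}
For every $w\in\bbR_{\ge0}^n$, there are inner products for which the
eigenvalues of $P(w)$ are arbitrarily close to $\mu_1(w),\ldots,\mu_m(w)$.
\end{prop}

\begin{proof}
Starting from $J_0:=\emptyset$, choose successively flats
$J_i\supsetneq J_{i-1}$ which maximize
\[
\nu_i:=\frac{w(J_i)-w(J_{i-1})}{\rank C_{J_i}-\rank C_{J_{i-1}}},
\]
until $[n]$ is reached. Let $W_i$ be the column span of $C_{J_i}$. By
maximality, $\nu_1\ge\nu_2\ge\cdots$, and the weights $w_j$
$(j\in J_i\setminus J_{i-1})$ are semistable with slope $\nu_i$ for the
images of the corresponding $c_j$ in $W_i/W_{i-1}$.

For $J\subseteq[n]$, let $r_i$ be the dimension of the span of those
images with $j\in J$. Then $w(J)\le\sum_i\nu_ir_i$,
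$\sum_ir_i\le\rank C_J$ and $r_i\le\dim W_i/W_{i-1}$. So the concave
polygon through the points $(\dim W_i,w(J_i))$ lies on or above every
point $(\rank C_J,w(J))$, and it is the graph of $\gamma$. The slopes are
therefore the $\nu_i$, with multiplicities $\dim W_i/W_{i-1}$.

Choose a complement $U_i$ of $W_{i-1}$ in $W_i$. Give $U_i\cong
W_i/W_{i-1}$ an inner product from Lemma \ref{lm:isotropic}, and make the
$U_i$ mutually orthogonal. Let $L_T$ be the linear map which multiplies
$U_i$ by $T^i$. As $T\to\infty$, the direction of $L_Tc_j$, for $j\in
J_i\setminus J_{i-1}$, tends to the direction of the $U_i$-component of
$c_j$. The pull-back of the inner product by $L_T$, for large $T$, has the
required property.
\end{proof}

Write $x_+:=\max\{x,0\}$. For a fixed inner product, let $D(w)$ be the
product of $(1-\kappa)_+$ over the $m$ eigenvalues $\kappa$ of $P(w)$.
Thus $D(w)=\det(I-P(w))$ if $I-P(w)$ is positive definite, and $D(w)=0$
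otherwise. Weyl's perturbation inequality for eigenvalues gives
\begin{equation}
\label{eq:lipschitz}
|D(w)-D(w')|\le m\sum_j|w_j-w_j'| .
\end{equation}
By Proposition \ref{prop:eigen}, the supremum over all inner products
satisfies
\begin{equation}
\label{eq:sup}
\sup D(w)\ \ge\ \prod_{i=1}^m(1-\mu_i(w))_+ .
\end{equation}

\section{Lower bound on the torus}
\label{sec:torus}

Fix an inner product on the space of columns. It identifies this space
with its dual, the space of rows, so that $xc_j=\langle x,c_j\rangle$.

Let $f_1,\ldots,f_n:\bbR\to[0,1]$ be continuous functions which have means
\begin{equation}
\label{eq:means}
w_j=\lim_{T\to\pm\infty}\frac1T\int_0^Tf_j(t)\,dt .
\end{equation}
Define $\Phi_j$ by $\Phi_j''=f_j$ and $\Phi_j(0)=\Phi_j'(0)=0$, and put
\begin{equation}
\label{eq:F}
F(x):=\frac{|x|^2}2-\sum_j\frac{\Phi_j(xc_j)}{|c_j|^2},\qquad
\Psi(x):=\nabla F(x)=x-\sum_j\Phi_j'(xc_j)\frac{c_j}{|c_j|^2}.
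\end{equation}
The Hessian of $F$ is $\Psi'(x)=I-\sum_jf_j(xc_j)P_j$. Let $E$ be the
closed set on which it is positive semidefinite.

We first bound the Jacobian of $\Psi$ on $E$. In an orthonormal basis, let
$G$ be the $m\times n$ matrix with columns $f_j(xc_j)^{1/2}c_j/|c_j|$, so
that $\Psi'(x)=I_m-GG^T$. The matrices $GG^T$ and $G^TG$ have the same
nonzero eigenvalues. Hence, for $x\in E$, the matrix $I_n-G^TG$ is
positive semidefinite and has the same determinant as $\Psi'(x)$. Its
diagonal entries are $1-f_j(xc_j)$, so Hadamard's inequality yields
\begin{equation}
\label{eq:hadamard}
0\le\det\Psi'(x)\le\prod_j\bigl(1-f_j(xc_j)\bigr),\qquad x\in E .
\end{equation}

Next we show that the image of $E$ is large. Suppose that $S:=I-P(w)$ is
positive definite. By \eqref{eq:means},
\[
F(x)=\tfrac12\langle Sx,x\rangle+o(|x|^2),\qquad \Psi(x)=Sx+o(|x|)
\qquad(|x|\to\infty).
\]
So for every $y$ the function $F(x)-\langle y,x\rangle$ attains its
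minimum. A minimizing point $x$ satisfies $\Psi(x)=y$ and $x\in E$. Let
$K$ be a compact subset of the open cube $(0,1)^m$. If $y\in S(RK)$, then
$x=S^{-1}y+o(R)$ uniformly in $y$ as $R\to\infty$. Therefore
\[
S(RK)\subseteq\Psi\bigl(E\cap[0,R]^m\bigr)\qquad\text{for all large }R.
\]
The area formula for the $C^1$ map $\Psi$, together with
\eqref{eq:hadamard}, now gives
\[
R^m\vol(K)\det S\ \le\ \int_{E\cap[0,R]^m}\det\Psi'(x)\,dx
\ \le\ \int_{[0,R]^m}\prod_j\bigl(1-f_j(xc_j)\bigr)\,dx .
\]
Letting $\vol(K)$ tend to $1$, we arrive at the next proposition, which is
trivial when $S$ is not positive definite.

\begin{prop}
\label{prop:real}
If continuous functions $f_j:\bbR\to[0,1]$ satisfy \eqref{eq:means}, then
for every inner product
\[
\liminf_{R\to\infty}\frac1{R^m}\int_{[0,R]^m}
\prod_j\bigl(1-f_j(xc_j)\bigr)\,dx\ \ge\ D(w).
\]
\end{prop}

Let $\bbT:=\bbR/\bbZ$, with its Haar probability measure.

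\begin{theorem}
\label{th:torus}
Let $S_j\subseteq\bbT$ be measurable sets of measure at most $w_j$. Then
\[
\vol\{x\in\bbT^m: xc_j\notin S_j\text{ for all }j\}\ \ge\
\prod_{i=1}^m(1-\mu_i(w))_+ .
\]
For semistable $w$, the right-hand side is $(1-\frac1m\sum_jw_j)_+^m$.
\end{theorem}

\begin{proof}
If some $w_j\ge1$, the right-hand side is zero. Otherwise we may enlarge
$S_j$ so that its measure is $w_j$. Each map $x\mapsto xc_j$ sends Haar
measure on $\bbT^m$ to Haar measure on $\bbT$. Approximate the indicator
of $S_j$ in $L^1(\bbT)$ by continuous functions with values in $[0,1]$.
Proposition \ref{prop:real} and \eqref{eq:lipschitz} show that the volume
is at least $D(w)$. Now apply \eqref{eq:sup}.
\end{proof}

When the $B_j$ consist of few intervals, this already gives a bound for
every modulus. Let $\|c_j\|_1$ be the sum of the absolute values of the
entries of $c_j$.

\begin{co}
\label{co:intervals}
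Let $q$ be any positive integer. Suppose $B_j$ is a disjoint union of
$r_j$ intervals of consecutive residues, and put
$k_j':=k_j+r_j(\|c_j\|_1-1)$. Then
\[
|M(\calA_q)|\ \ge\ \prod_{i=1}^m(q-\mu_i(k'))_+ .
\]
In particular, if $k$ is semistable and each $B_j$ is an interval, then
$|M(\calA_q)|\ge(q-N/m-\kappa)_+^m$ with $\kappa:=\sum_j(\|c_j\|_1-1)$.
\end{co}

\begin{proof}
The set $I_j:=\{xc_j:x\in[0,1]^m\}$ is an interval of length $\|c_j\|_1$.
So $B_j+I_j\subseteq\bbR/q\bbZ$ has length at most $k_j'$. If
$x\in(\bbR/q\bbZ)^m$ satisfies $xc_j\notin B_j+I_j$ for all $j$, then the
coordinatewise integer part of $x$ lies in $M(\calA_q)$. Hence the set of
such $x$ has volume at most $|M(\calA_q)|$, and Theorem \ref{th:torus}
applies after scaling by $q$. For the last assertion, note that
$\mu_i(k')\le\mu_1(k')\le N/m+\kappa$.
\end{proof}

\section{Lower bound for arbitrary constant terms}
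\label{sec:modq}

Corollary \ref{co:intervals} loses much when the $B_j$ are scattered. In
this section we remove all assumptions on them.

\begin{theorem}
\label{th:modq}
For every $\delta>0$ there is a number $p_0=p_0(C,\delta)$ with the
following property. If $q>1$ has no prime factor less than $p_0$, then for
all subsets $B_1,\ldots,B_n\subseteq\bbZ_q$,
\[
|M(\calA_q)|\ \ge\ \prod_{i=1}^m(q-\mu_i(k))_+-\delta q^m .
\]
\end{theorem}

We will replace the $B_j$ by nilsequences, and interpolate these by
functions on $\bbR$ to which Proposition \ref{prop:real} applies. Two
lemmas are needed.

Throughout the proof we assume that $C$ has non-negative entries. To
arrange this, take a primitive row vector $y_1$ with all $y_1c_j\ne0$, and
change the signs of $c_j$ and $B_j$ so that $y_1c_j>0$. Then extend $y_1$
to a basis of $\bbZ^m$, and add large multiples of $y_1$ to the other
basis vectors. We also fix an inner product, and hence the function $D$.
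The symbol $\Av_y$ denotes the limit of the averages over
$y\in\{0,\ldots,R-1\}^m$ as $R\to\infty$, and $\Av_t$ denotes the same
limit in one variable.

A {\em basic nilsequence} is a sequence $t\mapsto F(a^tx)$, where $G$ is a
nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, $a\in G$,
$x\in G/\Gamma$, and $F$ is continuous on $G/\Gamma$. One may take $G$
connected and simply connected \cite{lei1} and, after conjugating
$\Gamma$, take $x=\Gamma$. A {\em nilsequence} is a uniform limit of basic
nilsequences. We use the following facts, where $G$ is connected and
simply connected with Lie algebra $\frg$. A map $p$ into $G$ is called
polynomial if $\log p$ is polynomial. Well distribution means
equidistribution along every F{\o}lner sequence.

\begin{enumerate}
\item[(N1)] (\cite[Chapter 5]{cg}) The $\bbQ$-span $\frg_\bbQ$ of
$\log\Gamma$ is a rational form of $\frg$. Every element of $\frg_\bbQ$
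has a positive integer multiple in $\log\Gamma$. If $H$ is a closed
connected subgroup with $H\Gamma$ closed, then its Lie algebra is a
rational subspace.
\item[(N2)] (\cite{lei2}) Let $p:\bbZ^m\to G$ be polynomial with $p(0)=1$.
Then $\Av_yF(p(y)\Gamma)$ exists for every continuous $F$. There are a
subgroup $L\subseteq\bbZ^m$ of finite index and a closed connected
subgroup $H\subseteq G$, with $H\Gamma$ closed, such that the points
$p(y)\Gamma$, $y\in L$, lie in $H\Gamma/\Gamma$ and are well distributed
there.
\item[(N3)] (\cite{lei2}, with Weyl's theorem) Let $p:\bbZ^m\to G$ be
polynomial. The points $p(y)\Gamma$ are well distributed in $G/\Gamma$ if
and only if, for every nonzero continuous homomorphism $\eta:G\to\bbR$
with $\eta(\Gamma)\subseteq\bbZ$, some non-constant term of the polynomial
$\eta\circ p$ has an irrational coefficient.
\end{enumerate}

\begin{lm}
\label{lm:nil}
Let $g_1,\ldots,g_n$ be nilsequences with values in $[0,1]$. For
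$d\in\bbZ_{>0}$ put
\[
w_j(d):=\Av_tg_j(dt),\qquad
W(d):=\Av_y\prod_j\bigl(1-g_j(d\,yc_j)\bigr).
\]
Then $\liminf_{r\to\infty}\bigl(W(r!)-D(w(r!))\bigr)\ge0$.
\end{lm}

\begin{proof}
The averages exist by (N2). By \eqref{eq:lipschitz} the assertion passes
to uniform limits. So we may assume $g_j(t)=F_j(\exp(tX_j)\Gamma_j)$,
where $G_j$ is connected and simply connected and
$F_j:G_j/\Gamma_j\to[0,1]$ is continuous. Put $G:=\prod_jG_j$ and
$\Gamma:=\prod_j\Gamma_j$.

Fix a $\bbQ$-linear map $\rho:\bbR\to\bbQ$ with $\rho(1)=1$. It induces a
$\bbQ$-linear projection of $\frg=\frg_\bbQ\otimes\bbR$ onto $\frg_\bbQ$,
also written $\rho$, which maps every rational subspace into itself. Put
$Y_j:=\rho(X_j)$ and
\[
f_j(t):=F_j\bigl(\exp(tX_j)\exp(-tY_j)\Gamma_j\bigr),\qquad t\in\bbR .
\]
By (N1) there is $d_0\in\bbZ_{>0}$ with $\exp(d_0Y_j)\in\Gamma_j$ for all
$j$. Then $f_j=g_j$ on $d_0\bbZ$. For $y\in\bbR^m$ define
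\[
X(y):=\bigl((yc_j)X_j\bigr)_j,\quad Y(y):=\bigl((yc_j)Y_j\bigr)_j,\quad
p(y):=\exp X(y)\exp(-Y(y)).
\]
Apply (N2) to the homomorphism $y\mapsto\exp X(y)$ on $d_0\bbZ^m$. We get
a subgroup $L\subseteq d_0\bbZ^m$ of finite index and a group $H$, with
Lie algebra $\frh$.

We claim that $p(y)\in H$ for all {\em real} $y$. Let $y\in L$. The
element $a:=\exp X(y)$ preserves the orbit of $L$, hence also its closure
$H\Gamma/\Gamma$. Thus $aH$ is a connected subset of $H\Gamma$, which is a
countable union of cosets of $H$. It follows that $aH\subseteq
H\gamma=Ha$ for some $\gamma\in\Gamma$. So $a$ and $\gamma$ belong to the
normalizer of $H$, which is $\exp\frn$ for the normalizer $\frn$ of
$\frh$. They have the same image in $(\exp\frn)/H$. Hence
\[
X(y)\in\frn,\qquad X(y)-\log\gamma\in\frh .
\]
Since $\frh$ is rational and the $yc_j$ are integers, applying $\rho$
gives $Y(y)-\log\gamma\in\frh$. Thus $X(y)\in\frn$ and
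$X(y)-Y(y)\in\frh$. These two conditions are linear in $y$ and hold on
$L$, so they hold on $\bbR^m$. This proves the claim.

The points $p(y)\Gamma=\exp X(y)\Gamma$, $y\in L$, are well distributed in
$H\Gamma/\Gamma\cong H/(H\cap\Gamma)$. Apply (N3) to $H$. For each of the
countably many $\eta$, some non-constant monomial has an irrational
coefficient in $\eta(p(y))$. The coefficient of the same monomial in
$y\mapsto\eta(p(\xi+y))$ is a polynomial in $\xi$ which is irrational at
$\xi=0$. It is therefore irrational for almost every $\xi\in\bbR^m$. By
(N3) again, the families
\[
\bigl(p(dy)\Gamma\bigr)_{y\in\bbZ^m}\quad(d\in\bbZ_{>0}),\qquad
\bigl(p(\xi+y)\Gamma\bigr)_{y\in\bbZ^m}\quad(\text{almost every }\xi)
\]
are all well distributed in $H\Gamma/\Gamma$. Integrating over
$\xi\in[0,1]^m$, we find that for every multiple $d$ of $d_0$,
\[
W(d)=\lim_{R\to\infty}\frac1{R^m}\int_{[0,R]^m}
\prod_j\bigl(1-f_j(xc_j)\bigr)\,dx .
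\]
The functions $f_j$ and the number $d_0$ do not depend on $C$. The same
argument for a single $j$ and the $1\times1$ matrix $(1)$ shows that $f_j$
has mean $w_j(d)$ in the sense of \eqref{eq:means}. Proposition
\ref{prop:real} gives $W(d)\ge D(w(d))$.
\end{proof}

Let $T$ be an invertible measure preserving transformation, not
necessarily ergodic, of a standard probability space. Let $\calI(T)$ be
the $\sigma$-algebra of invariant sets. The Host--Kra seminorms of a
bounded real function $f$ are given by
\[
\hk{f}_1:=\|E(f\,|\,\calI(T))\|_{L^2},\qquad
\hk{f}_{s+1}^{2^{s+1}}:=\Av_t\hk{f\cdot T^tf}_s^{2^s}.
\]
They are non-decreasing in $s$. By H\"older's inequality, for each
$a\in\bbZ_{>0}$,
\begin{equation}
\label{eq:powers}
\limsup_{R\to\infty}\frac1R\sum_{t=0}^{R-1}\hk{f\cdot T^{at}f}_s
\ \le\ a\,\hk{f}_{s+1}^2 .
\end{equation}
We use the structure theorem of \cite{hk} in the following form, which is
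\cite[Proposition 3.1]{cfh} applied to the conditional expectation
$\varphi'$ of $\varphi$ on the Host--Kra factor of order $s$, followed by
truncation to $[0,1]$.

\begin{enumerate}
\item[(HK)] Let $\varphi$ be measurable with values in $[0,1]$, and let
$s\ge1$ and $\epsilon>0$. There are measurable functions $\varphi',\psi$
with values in $[0,1]$ such that $\hk{\varphi-\varphi'}_{s+1}=0$,
$\|\varphi'-\psi\|_{L^1}\le\epsilon$, and $(\psi(T^t\omega))_{t\ge0}$ is a
nilsequence for almost every $\omega$.
\end{enumerate}

Let $\Omega:=\{0,1\}^\bbZ$, with the shift $T$. Let $y\in\bbZ^m$ act on
$\Omega^n$ by $(\omega_j)_j\mapsto(T^{yc_j}\omega_j)_j$. The next lemma is
a version of the standard generalized von Neumann inequality.

\begin{lm}
\label{lm:vn}
Let $\lambda$ be a $\bbZ^m$-invariant probability measure on $\Omega^n$,
with $T$-invariant marginals $\lambda_1,\ldots,\lambda_n$. Let $j\in
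J\subseteq[n]$, and let $f_i:\Omega\to[-1,1]$, $i\in J$, be measurable.
Then
\[
\Bigl|\int\prod_{i\in J}f_i(\omega_i)\,d\lambda\Bigr|\le
K\,\hk{f_j}_{|J|},
\]
where the seminorm is taken for $\lambda_j$ and $K$ depends only on $C$.
\end{lm}

\begin{proof}
We use induction on $|J|$, the case $|J|=1$ being clear. Take $i\in
J\setminus\{j\}$. As $c_i$ and $c_j$ are not proportional, there is
$y\in\bbZ^m$ with $yc_i=0$ and $a:=yc_j>0$. Let $S$ be the action of $y$,
and let $\Pi$ be the product of all the factors except $f_i(\omega_i)$.
The omitted factor is $S$-invariant. So the square of the integral is at
most
\[
\|E(\Pi\,|\,\calI(S))\|_{L^2}^2=\Av_t\int\Pi\cdot S^t\Pi\,d\lambda .
\]
By induction, the last integral is bounded by a constant times
$\hk{f_j\cdot T^{at}f_j}_{|J|-1}$. Now apply \eqref{eq:powers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:modq}]
Suppose the theorem fails for some $\delta$. Then there is a sequence of
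counterexamples $(q,B_1,\ldots,B_n)$ in which the least prime factor of
$q$ tends to infinity. For each of them, choose
$(z,e)\in\bbZ_q^m\times\bbZ_q$ uniformly at random, and define
$\omega_j\in\Omega$ by
\[
\omega_j(t)=1\iff zc_j+te\in B_j .
\]
The law of $(\omega_1,\ldots,\omega_n)$ is $\bbZ^m$-invariant, as one sees
by replacing $z$ with $z+ey$. Passing to a subsequence, we may assume that
these laws converge weakly to a measure $\lambda$ and that $k/q\to w$. Put
$\varphi(\omega):=\omega(0)$. By the continuity of the slopes,
\begin{equation}
\label{eq:contra}
\int\prod_j\bigl(1-\varphi(\omega_j)\bigr)\,d\lambda
=\lim\frac{|M(\calA_q)|}{q^m}\ \le\ \prod_i(1-\mu_i(w))_+-\delta .
\end{equation}

Fix $j$ and integers $t\ne t'$. Eventually $q$ is coprime to $t-t'$ and to
a nonzero entry of $c_j$. Then both $(zc_j,e)$ and $(zc_j+te,zc_j+t'e)$
are uniformly distributed on $\bbZ_q^2$. Hence the marginal $\lambda_j$ is
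$T$-invariant, and under $\lambda_j$ the variables $\omega(t)$ are
pairwise independent with mean $w_j$. The mean ergodic theorem gives
$E(\varphi\,|\,\calI(T^d))=w_j$ for every $d\in\bbZ_{>0}$.

Apply (HK) to $\varphi$ on $(\Omega,\lambda_j)$ with $s=n$, obtaining
$\varphi_j'$ and $\psi_j$. For $f:=\varphi-\varphi_j'$, inequality
\eqref{eq:powers} shows that
\[
\|E(f\,|\,\calI(T^d))\|_{L^2}^2=\Av_t\int f\cdot T^{dt}f\,d\lambda_j
\le d\,\hk{f}_2^2=0 .
\]
Therefore
\begin{equation}
\label{eq:psi-mean}
\|E(\psi_j\,|\,\calI(T^d))-w_j\|_{L^1}\le\epsilon
\qquad\text{for all }d .
\end{equation}
By Lemma \ref{lm:vn}, the integral in \eqref{eq:contra} is unchanged when
the $\varphi(\omega_j)$ are replaced one at a time by
$\varphi_j'(\omega_j)$. So it differs by at most $n\epsilon$ from
\[
\Lambda:=\int\prod_j\bigl(1-\psi_j(\omega_j)\bigr)\,d\lambda .
\]

For $\lambda$-almost every point, Lemma \ref{lm:nil} applies to the
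sequences $g_j(t):=\psi_j(T^t\omega_j)$. The invariance of $\lambda$ gives
$\int W(d)\,d\lambda=\Lambda$ for every $d$. The ergodic theorem gives
$w_j(d)=E(\psi_j\,|\,\calI(T^d))(\omega_j)$. Hence
$\int D(w(d))\,d\lambda\ge D(w)-mn\epsilon$ by \eqref{eq:lipschitz} and
\eqref{eq:psi-mean}. Lemma \ref{lm:nil} and Fatou's lemma now yield
$\Lambda\ge D(w)-mn\epsilon$.

Since $\epsilon$ is arbitrary, the integral in \eqref{eq:contra} is at
least $D(w)$. This holds for every inner product, so \eqref{eq:sup}
contradicts \eqref{eq:contra}.
\end{proof}

The proof gives no effective value of $p_0$. Simple examples show that the
qualifications in the theorem are needed. Take the forms
$z_1,z_2,z_1+z_2$. If all $B_j=\{0\}$, the complement has
$(q-1)(q-2)<(q-3/2)^2$ points, so there must be an error term. If $q$ is
even and all $B_j=2\bbZ_q$, the complement is empty although $N/m=3q/4$,
so small prime factors must be excluded.

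Also, $p_0$ must depend on $C$. For an odd prime $q$, consider the lines
$z_1=s$ and $z_2=s$ for all squares $s\in\bbZ_q$, together with the lines
$z_1=sz_2$ for all nonzero squares $s$. They cover $\bbZ_q^2$, although
their multiplicities are semistable with $N/m=(3q+1)/4$.

\section{Equality and root systems}
\label{sec:equality}

In this section we assume that the weight $(1,\ldots,1)$ is semistable for
$C$, and we put $h:=2n/m$. Let $\|\cdot\|$ denote the distance to the
nearest integer, and define
\[
V(\epsilon):=\vol\{x\in\bbT^m:\|xc_j\|>\epsilon\text{ for all }j\}.
\]
Theorem \ref{th:torus} says that $V(\epsilon)\ge(1-h\epsilon)^m$ for
$0\le\epsilon\le1/h$. For integers $a\le b$, let $\calA^{[a,b]}$ be the
real arrangement of the hyperplanes $xc_j=a,a+1,\ldots,b$ $(j\in[n])$. Its
characteristic polynomial is written $\chi(\calA^{[a,b]},t)$. Root systems
are understood to be reduced and crystallographic.

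\begin{theorem}
\label{th:equality}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] For some inner product, the vectors $\pm c_1,\ldots,\pm c_n$
form a root system whose irreducible components all have Coxeter number
$h$.
\item[(ii)] $\chi(\calA^{[1-\ell,\ell]},t)=(t-\ell h)^m$ for infinitely
many $\ell\in\bbZ_{>0}$.
\item[(iii)] $\chi(\calA^{[-\ell,\ell]},t)=\chi(\calA^{[0,0]},t-\ell h)$
for infinitely many $\ell\in\bbZ_{>0}$.
\item[(iv)] $V(\epsilon)=(1-h\epsilon)^m$ for $0\le\epsilon\le1/h$.
\item[(v)] $V(\epsilon)=(1-h\epsilon)^m+o(\epsilon^2)$ as $\epsilon\to0$.
\end{enumerate}
\end{theorem}

Every root system as in (i) satisfies our standing assumption. Indeed,
invariance under the Weyl group gives $\sum_jP_j=(h/2)I$, and taking the
trace on the span of $C_J$ gives $|J|\le(h/2)\rank C_J$. Thus the main
terms in Theorems \ref{th:torus} and \ref{th:modq} cannot be improved for
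any of these root systems.

The main step of the proof is the case of rank two.

\begin{lm}
\label{lm:plane}
Let $m=2$, and suppose that an inner product satisfies
$\sum_jP_j=(n/2)I$. If $V(\epsilon)=(1-n\epsilon)^2+o(\epsilon^2)$, then
the vectors $\pm c_j$ form a root system for this inner product.
\end{lm}

\begin{proof}
{\sl Step 1: the overlap is small.}
Let $0<\epsilon<1/n$. Define $F$ and $\Psi$ by \eqref{eq:F}, taking each
$f_j$ to be the indicator of $\{t:\|t\|\le\epsilon\}$. Then $F$ is $C^1$,
and $\Psi(x+z)=\Psi(x)+(1-n\epsilon)z$ for integral row vectors $z$.

The lines $xc_j\in\pm\epsilon+\bbZ$ cut the plane into open polygons. On
each of them $\Psi$ is affine with derivative $I-\sum_{j\in J}P_j$, where
$J=\{j:\|xc_j\|<\epsilon\}$. This derivative is positive definite only
when $J=\emptyset$. Let $U$ be the union of the polygons with
$J=\emptyset$. The images of the lines, and of the polygons with singular
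derivative, form a null set. Minimizing $F(x)-\langle y,x\rangle$
therefore shows that almost every $y$ has a preimage in $U$.

On each polygon of $U$ the map $\Psi$ is a translation. Comparing areas,
we see that the set of $y$ with two or more preimages in $U$ has area at
most
\begin{equation}
\label{eq:overlap}
V(\epsilon)-(1-n\epsilon)^2=o(\epsilon^2)
\end{equation}
modulo $(1-n\epsilon)\bbZ^2$.

{\sl Step 2: inscribed polygons.}
Let $v$ be a point for which $J_v:=\{j:vc_j\in\bbZ\}$ has at least two
elements. For $\sigma\in\{\pm1\}^{J_v}$ put
$\zeta_\sigma:=\sum_{j\in J_v}\sigma_jc_j/|c_j|^2$. The convex hull $Z_v$
of these points is a centrally symmetric polygon with edge vectors
$\pm2c_j/|c_j|^2$, $j\in J_v$. Each vertex is $\zeta_\sigma$ for a unique
$\sigma$, and these $\sigma$ are the sign vectors of the sectors cut out
by the lines $xc_j=0$, $j\in J_v$. We claim that all vertices of $Z_v$ are
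at the same distance from the origin.

If $\sigma^j$ is obtained from $\sigma$ by changing the $j$-th sign, then
\begin{equation}
\label{eq:flip}
|y+\zeta_\sigma|^2-|y+\zeta_{\sigma^j}|^2
=\frac4{|c_j|^2}\bigl(\sigma_j\langle y+\zeta_\sigma,c_j\rangle-1\bigr).
\end{equation}
Call $\sigma$ a {\em peak} for $y$ if \eqref{eq:flip} is positive for all
$j\in J_v$. In that case, for $y$ in a bounded set and all small
$\epsilon$, the point $v+\epsilon(y+\zeta_\sigma)$ lies in $U$, and $\Psi$
maps it to $\Psi(v)+\epsilon y$. Having two peaks is an open condition on
$y$. So if some $y$ had two peaks, the overlap would have area at least a
positive multiple of $\epsilon^2$, contrary to \eqref{eq:overlap}.

Consider the vertices of $Z_v$ farthest from the origin. They lie on a
circle and form a centrally symmetric set. Let $\zeta_\sigma,\zeta_\tau$
be two of them which are consecutive on the circle, and let $y$ be a small
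positive multiple of the midpoint of the arc between them. Then $\sigma$
and $\tau$ are the only sign vectors maximizing $|y+\zeta|$. If they
differed in two or more signs, both would be peaks for $y$. So they differ
in one sign, and $\zeta_\sigma,\zeta_\tau$ are joined by an edge of $Z_v$.
Going around the circle, we obtain the claim.

By \eqref{eq:flip} with $y=0$, it follows that
\begin{equation}
\label{eq:apex}
\sigma_j\langle\zeta_\sigma,c_j\rangle=1
\quad\text{whenever the line $xc_j=0$ bounds the sector $\sigma$.}
\end{equation}

{\sl Step 3: reflections.}
List the vectors $\pm c_j$ counterclockwise as $\beta_i$,
$i\in\bbZ/2n\bbZ$. Define $\xi_i$ by $\langle\xi_i,\beta_i\rangle=-1$ and
$\langle\xi_i,\beta_{i+1}\rangle=1$. Let $v$ be any point with
$\langle v,\beta_i\rangle,\langle v,\beta_{i+1}\rangle\in\bbZ$. The cone
$\langle x,\beta_i\rangle<0<\langle x,\beta_{i+1}\rangle$ is a sector both
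for $J_v$ and for $J_0=[n]$. By \eqref{eq:apex}, $\xi_i$ is a vertex of
both $Z_v$ and $Z_0$. So these polygons are inscribed in the same circle,
and their corresponding edges subtend the same central angles. For each
polygon the central angles add up to $2\pi$. This forces $J_v=[n]$.

By duality of lattices, every $c_j$ lies in $\bbZ\beta_i+\bbZ\beta_{i+1}$.
Thus the pairs $(\beta_i,\beta_{i+1})$ are positively oriented bases of
one lattice, and
\[
\beta_{i-1}+\beta_{i+1}=a_i\beta_i\qquad\text{with }a_i\in\bbZ .
\]
The adjacent vertices $\xi_{i-1}$ and $\xi_i$ of $Z_0$ satisfy
$\xi_{i-1}-\xi_i=2\beta_i/|\beta_i|^2=:\beta_i^\vee$. Hence
\[
\langle\beta_i^\vee,\beta_{i+1}\rangle
=\langle\xi_{i-1},a_i\beta_i-\beta_{i-1}\rangle-1=a_i .
\]
So all the numbers $\langle\beta_i^\vee,c_j\rangle$ are integers, and the
reflection in $\beta_i$ sends $\beta_{i+1}$ to $-\beta_{i-1}$. As this
holds for every $i$, consecutive vectors make the constant angle $\pi/n$,
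and $|\beta_i|$ depends only on the parity of $i$. The reflection in
$\beta_i$ therefore sends $\beta_{i+r}$ to $-\beta_{i-r}$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equality}]
That (i) implies (ii) and (iii) is known; see \cite{yos04} and
\cite{ath04}, respectively.

{\sl (i) implies (iv):}
The function $V$ is multiplicative, so we may assume that the root system
is irreducible. Let $\alpha_1,\ldots,\alpha_m$ be the simple roots, and
let $\theta=\sum_ia_i\alpha_i$ be the highest root, so that
$1+\sum_ia_i=h$. The set defining $V(\epsilon)$, lifted to $\bbR^m$, is
invariant under the affine Weyl group. It meets the fundamental alcove in
the simplex given by $x\alpha_i>\epsilon$ $(1\le i\le m)$ and
$x\theta<1-\epsilon$. This simplex is similar to the alcove with ratio
$1-h\epsilon$.

{\sl Each of (ii), (iii), (iv) implies (v):}
For (iv) this is trivial. Let $\calA$ be $\calA^{[1-\ell,\ell]}$ or
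$\calA^{[-\ell,\ell]}$. By \cite[Section 3]{ktt11} and Whitney's formula,
$|M(\calA_q)|=\chi(\calA,q)$ whenever $q>q_0$ and $q\equiv1\pmod{\rho_0}$.
Here the period $\rho_0$ depends only on $C$. The bound $q_0$ is an
elementary divisor of a submatrix of the coefficient matrix augmented by
the row of constant terms. It is at most the absolute value of a nonzero
minor, so $q_0\le K\ell$ with $K$ depending only on $C$. Given
$0<\epsilon<1/K$, let $\ell\to\infty$ through the given values, and choose
$q\equiv1\pmod{\rho_0}$ with $\ell/q\to\epsilon$. Approximating the volume
by Riemann sums, we get
\[
V(\epsilon)=\lim q^{-m}|M(\calA_q)|=\lim q^{-m}\chi(\calA,q)
=(1-h\epsilon)^m .
\]

{\sl (v) implies (i):}
If $m=1$, then $n=1$ and there is nothing to prove. Let $m\ge2$, and let
$X$ run over the flats of rank two. Put $n_X:=|X|$, and let $V_X$ be
defined like $V$ using only the columns in $X$. The set where
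$\|xc_j\|\le\epsilon$ for all $j\in J$ has volume at most
$(2\epsilon)^{\rank C_J}$. So inclusion-exclusion gives
$V=1-2n\epsilon+\sum_X(V_X-1+2n_X\epsilon)+O(\epsilon^3)$, that is,
\begin{equation}
\label{eq:second}
V-(1-h\epsilon)^m=\sum_X\bigl(V_X-(1-n_X\epsilon)^2\bigr)
+\Bigl(\sum_Xn_X^2-\binom m2h^2\Bigr)\epsilon^2+O(\epsilon^3).
\end{equation}
For small $\epsilon$, each term of the first sum is non-negative by
Theorem \ref{th:torus} in rank two.

Take a sequence of inner products with $\sum_jP_j-(h/2)I\to0$, as in Lemma
\ref{lm:isotropic}. For each of them choose an isometry onto the standard
Euclidean space. After passing to a subsequence, the images of $c_j/|c_j|$
converge to unit vectors $u_j$. The projections $\bar P_j$ onto these
satisfy $\sum_j\bar P_j=(h/2)I$. Let $e_2$ denote the second elementary
symmetric function of the eigenvalues. The operator $\sum_{j\in X}\bar
P_j$ has trace $n_X$ and rank at most two. Hence
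\begin{equation}
\label{eq:e2}
\binom m2\frac{h^2}4=e_2\Bigl(\sum_j\bar P_j\Bigr)
=\sum_{i<j}\bigl(1-\langle u_i,u_j\rangle^2\bigr)
=\sum_Xe_2\Bigl(\sum_{j\in X}\bar P_j\Bigr)\le\sum_X\frac{n_X^2}4 .
\end{equation}
(The resulting inequality is a case of the Miyaoka--Yau inequality of de
Borbon and Panov \cite{dbp}.) By (v) and \eqref{eq:second}, we have
$V_X=(1-n_X\epsilon)^2+o(\epsilon^2)$ for every $X$, and equality holds in
\eqref{eq:e2}. Thus each $\sum_{j\in X}\bar P_j$ is $n_X/2$ times the
projection onto a plane.

If $n_X=2$, the two vectors $u_j$, $j\in X$, are orthogonal. Let
$n_X\ge3$. Restrict the isometries to the span of $C_X$ and rescale them,
so that a subsequence converges to a nonzero linear map $L$. If $L$ had
rank one, then at least $n_X-1$ of the $u_j$, $j\in X$, would be parallel.
This would give an eigenvalue at least $n_X-1>n_X/2$. So $L$ is injective,
and $u_j=Lc_j/|Lc_j|$ for $j\in X$. By Lemma \ref{lm:plane}, the vectors
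$\pm Lc_j$, $j\in X$, form a root system.

It follows that the $\pm u_j$ are $2n$ distinct vectors, and that the
reflection in $u_i$ sends $u_j$ to some $\pm u_{j'}$ with $c_{j'}\in\bbR
c_i+\bbR c_j$. So they are the unit normals of a finite reflection group
of rank $m$. Partition $[n]$ according to its irreducible components. In a
component $J$ of rank $m_J$, every normal is obtained from the $m_J$
simple ones by simple reflections. Hence $\rank C_J\le m_J$. Since
$\sum_Jm_J=m=\rank C$, equality holds for each $J$, and $\bbR^m$ is the
direct sum of the spans of the $C_J$.

For $\emptyset\ne J'\subseteq J$, take the trace of $\sum_j\bar P_j$ on
the span of the $u_j$, $j\in J'$. This gives $|J'|\le(h/2)\rank C_{J'}$.
Equality holds for $J'=J$. It fails for $J'\ne J$, because some $u_j$ with
$j\in J\setminus J'$ is not orthogonal to that span. So the constant
weight is stable, with slope $h/2$, for each $C_J$. By Lemma
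\ref{lm:isotropic} there is an inner product with $\sum_jP_j=(h/2)I$
exactly.

Repeat the argument with this single inner product in place of the
sequence. It shows that $\{\pm c_j:j\in X\}$ is a root system for every
$X$. Hence $\{\pm c_j:j\in[n]\}$ is a root system. Each component $J$ has
Coxeter number $2|J|/\rank C_J=h$.
\end{proof}

\section{Examples}
\label{sec:examples}

We end with three applications of the lower bound and one further case of
equality.

First take $m=2$ and the forms $z_1+jz_2$, $0\le j<n$. Let $q$ be a large
prime, and let $A_0,\ldots,A_{n-1}\subseteq\bbZ_q$ have densities $1-w_j$.
Suppose $s:=\frac12\sum_jw_j$ satisfies $\max_jw_j\le s\le1$. By Theorem
\ref{th:modq}, the proportion of $n$-term arithmetic progressions whose
$j$-th term lies in $A_j$ for all $j$ is at least $(1-s)^2-o(1)$. The case
$n=3$ is the asymptotic form of Pollard's theorem.

Next let the columns of $C$ be the $2^m-1$ nonzero vectors with entries
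$0$ and $1$. An $r$-dimensional subspace contains at most $2^r-1$ of them,
so constant weights are semistable. Let $q$ be a large prime, and let
$B\subseteq\bbZ_q$ have density $w\le m/(2^m-1)$. Then the proportion of
$m$-tuples having no nonempty subset sum in $B$ is at least
\[
\Bigl(1-\frac{2^m-1}m\,w\Bigr)^m-o(1).
\]

Now consider the arrangement $\hat{\calB}_m^{[0,a]}$ of Athanasiadis
\cite{ath99}, which is $\calA^{[0,a]}$ for the root system of type $B_m$,
$m\ge2$. Here $N/m=m(a+1)$. Let $a$ be odd and $q\ge2a(m+1)-1$. The
formula in \cite[Section 5]{ktt11} says that the complement has
$E\bigl((q-\xi)^m\bigr)$ points, where
\[
\xi:=2m+2(U_1+\cdots+U_{m-1})+U_m+U_{m+1}
\]
and the $U_i$ are independent and uniform on $\{0,\ldots,a-1\}$. The mean
of $\xi$ is $m(a+1)$. So in this example \eqref{eq:intro} reduces to
Jensen's inequality. Translating each interval $[0,a]$ to $[1-\ell,\ell]$,
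where $2\ell=a+1$, gives the extended Shi arrangement and lowers the count
to $(q-m(a+1))^m$. By Theorem \ref{th:modq}, for large primes $q$ no
choice of $a+1$ residues for each root can lower it further by more than
$o(q^m)$.

Theorem \ref{th:equality} concerns centered arcs of equal length. With
unequal lengths, Theorem \ref{th:torus} has further cases of equality,
which we do not classify. For instance, take the forms $x_i-x_j$
$(0\le i<j\le m)$ with $x_0=0$, and forbid $\|x_i-x_j\|\le r_i+r_j$, where
$r_i>0$ and $\sum_ir_i<1/2$. The weights $2(r_i+r_j)$ are semistable with
slope $2\sum_ir_i$. The complement describes $m+1$ disjoint arcs of
lengths $2r_i$ on the circle. Each of their $m!$ cyclic orders contributes
a simplex of volume $(1-2\sum_ir_i)^m/m!$, so the bound is attained.

\end{document}
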